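\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A short proof of convergence to traveling waves and of $L^1$ stability
for linearly degenerate hyperbolic systems of rich type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{14cm}
{\bf Abstract.} {\small Peng and Yang proved that, for a class of linearly
degenerate rich systems containing the Born-Infeld system, bounded entropy
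solutions converge in $L^1$ to explicit traveling waves and are $L^1$ stable.
We deduce both theorems from one closed formula for the characteristics and
one elementary inequality. The proof also shows that their monotonicity
hypothesis, which they verified in general only for small data, always holds.}
\end{minipage}
\end{center}

\section{Introduction}

In a hyperbolic system in one space dimension, the waves of a linearly
degenerate field neither steepen nor spread. When all fields are of this kind,
a localized perturbation of a constant state is expected to split into
traveling waves. Results in this direction are due to T.-P.~Liu \cite{Liu77}
for entropy solutions of small total variation, to Kong and Yang \cite{KY03}
for small classical solutions, and to J.~Liu and Zhou \cite{LZ07} for large
classical solutions of diagonal systems.

A related question is the dependence of the solution on its initial data. For
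small total variation, the $L^1$ theory is presented in \cite{Br00}. For bounded
data, Bianchini \cite{Bi01} proved continuous dependence in $L^1_{loc}$ for a
class of strictly hyperbolic systems whose shock and rarefaction curves coincide.

Peng and Yang \cite{PY12}, extending their work \cite{PY11} on extremal
surfaces, studied both questions for linearly degenerate rich systems
\cite{Ser00,Ts90} whose fields share one conserved density $N$. Their two main
results are the $L^1$ convergence to explicit traveling waves
\cite[Theorem 3.1]{PY12} and the $L^1$ stability \cite[Theorem 4.1]{PY12}. To
prove the first, they compute the limit of the characteristics by a Taylor
expansion under the integral sign, with three cases according to the sign of a
Lagrangian speed. The limit map has to be invertible. This is a hypothesis of
their theorem, and two further lemmas verify it for small data. The stability
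theorem takes four more lemmas. Both proofs rely on estimates from \cite{PY11}.

In this paper we give a short common proof of the two results, stated below as
Theorems \ref{T3} and \ref{T4}. The point is that $1/N$ is a sum of functions,
each depending on a single field. This gives a closed formula for the
characteristics, from which their limit and their dependence on the data can be
read off. There is no distinction of cases. The convergence theorem no longer
needs the invertibility hypothesis, strict hyperbolicity, or a pointwise limit
of the data at infinity.

The ingredients have precedents. The additive structure is known in the theory
of semi-Hamiltonian systems \cite{Fe91,AFN17}. For two speeds, formula
\eqref{dal} below is due to Peng \cite{Pe98}, and it is used in
\cite[Section 5]{PY12} to avoid smallness for the Born-Infeld systems. Formula
\eqref{char} has the same form as the trajectory of a quasi-particle in a fluid
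of hard rods \cite{BDS83,FFGS22}. The idea of obtaining stability from the
Lipschitz dependence of the characteristics on the data appears in \cite{Bi01}.
Our contribution is to show that these ideas give the theorems of \cite{PY12}
directly, for the whole class of systems.

We now describe the setting. Consider the Cauchy problem
\begin{equation}\label{sys}
\pa_t w_i+\lambda_i(w)\,\pa_x w_i=0\quad(1\le i\le n),\qquad w(0,x)=w^0(x),
\end{equation}
for $t>0$ and $x\in\R$, with $\lambda_1(w)<\cdots<\lambda_n(w)$. Eigenvalues of
constant multiplicity are included by allowing each $w_i$ to be a vector, which
collects the Riemann invariants of speed $\lambda_i$. The system is strictly
hyperbolic when all the $w_i$ are scalars. We write $\pa_j$ for the gradient
with respect to $w_j$.

The coefficients are smooth on a product $\Omega_1\times\cdots\times\Omega_n$ of
connected open sets. All initial data are measurable and take their values in a
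fixed compact set $Q=Q_1\times\cdots\times Q_n$ with $Q_i\subset\Omega_i$. For
example, $Q$ may be any compact box in the domain of the coefficients. Such a
convention is implicit in \cite{PY12}, because the solution formula builds a
state from components of $w^0$ taken at different points.

We assume that the system is linearly degenerate and rich with a common
density. This means that, for some smooth function $N>0$,
\[
\pa_i\lambda_i=0,\qquad \pa_j(N\lambda_i)=\lambda_j\,\pa_jN\qquad(1\le i,j\le n).
\]
The functions $N\lambda_i$ then have the same gradient, so $N\lambda_i=M+c_i$ for
a smooth function $M$ and constants $c_1<\cdots<c_n$ (denoted $\tilde\lambda_i$
in \cite{PY12}). Setting $u=M/N$ and $v=1/N$, we have
\begin{equation}\label{lam}
\lambda_i=u+c_i\,v .
\end{equation}
An entropy solution of \eqref{sys} is a bounded weak solution of the Cauchy
problem for the conservation laws
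\[
\pa_tN+\pa_x(N\lambda_i)=0,\qquad \pa_t(Nw_i)+\pa_x(N\lambda_iw_i)=0
\qquad(1\le i\le n).
\]
Let $Z^0(x)=\int_0^xN(w^0(y))\,\md y$, and put
\[
\tilde w^0=w^0\circ(Z^0)^{-1},\qquad
\tilde w(t,z)=\big(\tilde w_1^0(z-c_1t),\dots,\tilde w_n^0(z-c_nt)\big)\in Q.
\]
The following theorem of Li, Peng and Ruiz \cite{LPR09} identifies the solution.
It is also the starting point of \cite{PY12}, and it is the only result that our
proofs take from the literature.

\begin{prop}\label{P1}
Problem \eqref{sys} has a unique entropy solution. It is given by
\[
w(t,X(t,z))=\tilde w(t,z),
\]
where $X$ is the Lipschitz function determined by
\begin{equation}\label{X}
\pa_tX=u(\tilde w),\qquad \pa_zX=v(\tilde w),\qquad X(0,\cdot)=(Z^0)^{-1}.
\end{equation}
\end{prop}

Throughout, $\|\cdot\|_p$ is the norm of $L^p(\R)$, and $C$ denotes constants
depending only on the system and on $Q$. We fix a state $\bar w\in Q$ and write
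$\bar u$, $\bar v$, $\bar\lambda_i$ for the values of $u$, $v$, $\lambda_i$ at
$\bar w$.

Section 2 contains the formula for the characteristics and the inequality used
with it. The long-time behavior is treated in Section 3 and the stability in
Section 4. Section 5 specializes the limit to the Born-Infeld systems.

\section{Explicit expression of the characteristics}

We begin with the structure of the system. Define
\[
f_j(w_j)=v(\bar w_1,\dots,\bar w_{j-1},w_j,\bar w_{j+1},\dots,\bar w_n)-\bar v .
\]

\begin{lemma}\label{L1}
We have
\begin{equation}\label{sep}
v(w)=\bar v+\sum_{j=1}^nf_j(w_j),\qquad u(w)=\bar u-\sum_{j=1}^nc_jf_j(w_j).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lam}, linear degeneracy reads $\pa_ju=-c_j\pa_jv$. Equality of the
mixed derivatives of $u$ gives $(c_j-c_k)\,\pa_j\pa_kv=0$. Hence $\pa_jv$ depends
only on $w_j$, and so it equals $\pa_jf_j$. In each identity of \eqref{sep}, the
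two sides therefore have the same gradient, and they agree at $\bar w$.
\end{proof}

The $i$th characteristic issued from $x$ is $\chi_i(t,x)=X(t,Z^0(x)+c_it)$. By
Proposition \ref{P1},
\begin{equation}\label{transp}
w_i(t,\chi_i(t,x))=w_i^0(x).
\end{equation}
Define $\rho_j$ and $y_{ij}=y_{ij}(t,x)$ by
\begin{equation}\label{rho}
\rho_j(y)=N(w^0(y))\,f_j(w_j^0(y)),\qquad
\int_x^{y_{ij}}N(w^0(y))\,\md y=(c_i-c_j)\,t .
\end{equation}
Let $\kappa=\max_QN/\min_QN$, and let $\cH$ be the set of maps $\alpha:\R\to\R$
such that
\[
\kappa^{-1}(y-x)\le\alpha(y)-\alpha(x)\le\kappa\,(y-x)\qquad\text{for all }x<y.
\]
These maps are bi-Lipschitz bijections, and $\cH$ is closed under pointwise
limits.

\begin{lemma}\label{L2}
For all $t\ge0$, we have $\chi_i(t,\cdot)\in\cH$ and
\begin{equation}\label{char}
\chi_i(t,x)=x+\bar\lambda_it+\sum_{j\ne i}\int_x^{y_{ij}(t,x)}\rho_j(y)\,\md y .
\end{equation}
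\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{dal}
X(t,z)=\bar u\,t+\bar v\,z+\sum_{j=1}^n\int_0^{z-c_jt}f_j(\tilde w_j^0(\xi))\,\md\xi .
\end{equation}
Indeed, both sides are Lipschitz and vanish at the origin, and they have the
same derivatives almost everywhere by \eqref{X} and \eqref{sep}. Now take
$z=Z^0(x)+c_it$ and subtract the same identity at $t=0$. We get
\[
\chi_i(t,x)-x=(\bar u+c_i\bar v)\,t
+\sum_{j\ne i}\int_{Z^0(x)}^{Z^0(x)+(c_i-c_j)t}f_j(\tilde w_j^0(\xi))\,\md\xi ,
\]
and the substitution $\xi=Z^0(y)$ gives \eqref{char}. Finally, $\chi_i(t,\cdot)$
is Lipschitz, with derivative
$N(w^0(x))/N(\tilde w(t,Z^0(x)+c_it))\in[\kappa^{-1},\kappa]$ almost everywhere.
\end{proof}

To pass from the characteristics to the solution, we use the following standard
type of estimate. It plays the role of Lemmas 3.7 and 4.2 of \cite{PY12}. For a
function $g$ whose derivative $Dg$ is a finite measure, we write
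$\TV(g)=|Dg|(\R)$.

\begin{lemma}\label{L3}
Let $\alpha,\beta\in\cH$, and let $g,h,\hat h$ be bounded measurable functions
from $\R$ to $\R^m$, with $\TV(g)<\infty$. Then
\[
\|h\circ\alpha^{-1}-\hat h\circ\beta^{-1}\|_1\le
\kappa\|h-g\|_1+\kappa\|\hat h-g\|_1+\int_\R|\alpha-\beta|\,\md|Dg| .
\]
\end{lemma}

\begin{proof}
A change of variable gives $\|(h-g)\circ\alpha^{-1}\|_1\le\kappa\|h-g\|_1$, and
likewise for $\hat h$ and $\beta$. It remains to compare $g\circ\alpha^{-1}$ with
$g\circ\beta^{-1}$. Taking $g$ left-continuous, we have
\[
g(\alpha^{-1}(y))-g(\beta^{-1}(y))
=\int_\R\big(\mathbf 1_{\{\alpha(x)<y\}}-\mathbf 1_{\{\beta(x)<y\}}\big)\,\md Dg(x).
\]
For fixed $x$, the absolute value of the integrand has integral
$|\alpha(x)-\beta(x)|$ with respect to $y$. We conclude by Fubini's theorem.
\end{proof}

\section{Long-time behavior of entropy solutions}

In this section we assume that $w^0-\bar w\in L^1(\R)$. Since $f_j(\bar w_j)=0$,
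we have $|\rho_j|\le C|w_j^0-\bar w_j|$. Thus $\rho_j\in L^1(\R)$, and we may
define
\begin{equation}\label{psi}
\psi_i(x)=x+\sum_{j<i}\int_x^{+\infty}\rho_j(y)\,\md y
-\sum_{j>i}\int_{-\infty}^x\rho_j(y)\,\md y .
\end{equation}

\begin{theorem}\label{T3}
Let $w^0-\bar w\in L^1(\R)$. For each $i$, the map $\psi_i$ belongs to $\cH$, and
its inverse $\phi_i$ satisfies
\[
\lim_{t\to+\infty}\big\|w_i(t,\cdot)-w_i^0(\phi_i(\cdot-\bar\lambda_it))\big\|_1=0 .
\]
\end{theorem}

\begin{proof}
Put $\alpha_t=\chi_i(t,\cdot)-\bar\lambda_it\in\cH$. By \eqref{rho}, as
$t\to+\infty$, the point $y_{ij}(t,x)$ tends to $+\infty$ if $j<i$ and to
$-\infty$ if $j>i$. Hence \eqref{char} shows that $\alpha_t\to\psi_i$ pointwise,
with $|\alpha_t-\psi_i|\le\sum_j\|\rho_j\|_1$. In particular, $\psi_i\in\cH$.

By \eqref{transp}, we have $w_i(t,\cdot+\bar\lambda_it)=w_i^0\circ\alpha_t^{-1}$.
For any $g\in\bar w_i+C_c^\infty(\R)$, Lemma \ref{L3} gives
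\[
\big\|w_i(t,\cdot+\bar\lambda_it)-w_i^0\circ\phi_i\big\|_1
\le2\kappa\|w_i^0-g\|_1+\int_\R|\alpha_t-\psi_i|\,|g'|\,\md x .
\]
The integral tends to $0$ by dominated convergence, and $\|w_i^0-g\|_1$ can be
made arbitrarily small.
\end{proof}

\begin{remark}\label{R1}
We check that $\psi_i$ is the function defined in
\cite[(3.5), (3.7), (3.8)]{PY12}, so that Theorem \ref{T3} contains
\cite[Theorem 3.1]{PY12}. Let $z=Z^0(x)$ and $\sigma=\operatorname{sign}c_i$, and
let $\bar w[j,\xi]$ be the state $\bar w$ with $\bar w_j$ replaced by
$\tilde w_j^0(\xi)$. If $\sigma\ne0$, the function of \cite{PY12} is, for any
$k\ne i$,
\[
x+\int_z^{\sigma\infty}\Big(v(\tilde w^0(\xi))-\bar v
+\frac{\lambda_k(\bar w[i,\xi])-\bar\lambda_k}{c_i-c_k}\Big)\md\xi
+\sum_{\sigma(j-i)>0}\int_\R\frac{\lambda_i(\bar w[j,\xi])-\bar\lambda_i}{|c_j-c_i|}\,\md\xi .
\]
If $\sigma=0$, it is
$x+\int_0^\infty(\lambda_i(\tilde w(\tau,z))-\bar\lambda_i)\,\md\tau$. By
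\eqref{lam} and \eqref{sep}, we have
$\lambda_l(w)-\bar\lambda_l=\sum_j(c_l-c_j)f_j(w_j)$ for every $l$. With
$\tilde f_j=f_j\circ\tilde w_j^0$, the two expressions thus become
\[
x+\sum_{j\ne i}\int_z^{\sigma\infty}\tilde f_j
-\sigma\sum_{\sigma(j-i)>0}\int_\R\tilde f_j
\qquad\text{and}\qquad
x-\sum_{j\ne i}c_j\int_0^\infty\tilde f_j(z-c_j\tau)\,\md\tau .
\]
Each equals
$x+\sum_{j<i}\int_z^{+\infty}\tilde f_j-\sum_{j>i}\int_{-\infty}^z\tilde f_j$,
which is \eqref{psi} after the substitution $\xi=Z^0(y)$.
\end{remark}

\begin{remark}
In \cite[Theorem 3.1]{PY12} it is assumed that $\psi_i$ is Lipschitz and that
$\psi_i'\ge C_0>0$. Theorem \ref{T3} shows that this always holds, with
$C_0=\kappa^{-1}$. More precisely, \eqref{psi} and \eqref{sep} give, almost
everywhere,
\[
\psi_i'(x)=1-\sum_{j\ne i}\rho_j(x)
=\frac{N(w^0(x))}{N(\bar w_1,\dots,\bar w_{i-1},w_i^0(x),\bar w_{i+1},\dots,\bar w_n)} .
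\]
\end{remark}

\section{$L^1$ stability of entropy solutions}

Let $w$ and $\hat w$ be the entropy solutions with data $w^0$ and $\hat w^0$, both
with values in $Q$. Quantities built from $\hat w^0$, with the same state
$\bar w$, carry a hat. We set $R_t=\|w(t,\cdot)-\hat w(t,\cdot)\|_1$ and assume
that $R_0<\infty$.

\begin{lemma}\label{L4}
For all $i$, $t\ge0$ and $x\in\R$, we have
$|\chi_i(t,x)-\hat\chi_i(t,x)|\le CR_0$.
\end{lemma}

\begin{proof}
The functions $N$ and $Nf_j$ are bounded and Lipschitz on $Q$. By \eqref{rho},
\[
\int_{y_{ij}}^{\hat y_{ij}}N(\hat w^0)\,\md y
=\int_x^{y_{ij}}\big(N(w^0)-N(\hat w^0)\big)\,\md y .
\]
Since $\min_QN>0$, this gives $|y_{ij}-\hat y_{ij}|\le CR_0$. Then, by
\eqref{char},
\[
|\chi_i-\hat\chi_i|\le\sum_{j\ne i}\Big(\|\rho_j-\hat\rho_j\|_1
+\|\hat\rho_j\|_\infty\,|y_{ij}-\hat y_{ij}|\Big)\le CR_0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{T4}
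{\rm(i)} If $w^0-\bar w\in L^1(\R)$, then for every $\eps>0$ there is $\delta>0$,
independent of $\hat w^0$, such that $R_0\le\delta$ implies $R_t\le\eps$ for all
$t\ge0$.

{\rm(ii)} If $\TV(w^0)<\infty$, in particular if $w^0\in W^{1,1}(\R)$, then
\[
R_t\le C\big(1+\TV(w^0)\big)R_0\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{proof}
Let $g=(g_1,\dots,g_n)$ have finite total variation. In view of \eqref{transp},
apply Lemma \ref{L3} to $g_i$, $w_i^0$, $\hat w_i^0$, with
$\alpha=\chi_i(t,\cdot)$ and $\beta=\hat\chi_i(t,\cdot)$. Using Lemma \ref{L4} and
$\|\hat w^0-g\|_1\le R_0+\|w^0-g\|_1$, and summing over $i$, we obtain
\[
R_t\le C\|w^0-g\|_1+C\big(1+\TV(g)\big)R_0 .
\]
For (ii), take $g=w^0$. For (i), choose $g\in\bar w+C_c^\infty(\R)$ so that the
first term is at most $\eps/2$, and then take
$\delta=\eps/\big(2C(1+\TV(g))\big)$.
\end{proof}

\begin{remark}
Theorem \ref{T4} contains \cite[Theorem 4.1]{PY12}, where $\bar w=0$ and the
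Lipschitz estimate is proved when both data are in $W^{1,1}(\R)$. Here, as in the
proof given there, the datum $w^0$ is held fixed, and $\delta$ depends on it.
This dependence cannot be avoided. Take $\lambda_1=-1$, $\lambda_2=w_1$,
$N=1/(1+w_1)$, $Q=[0,1]\times[-1,1]$ and $\bar w=0$. For an integer $m\ge2$, let
\[
q(x)=\sin(m\pi x)\,\mathbf 1_{[0,1]}(x),\qquad w^0=(0,q),\qquad
\hat w^0=\Big(\frac{\mathbf 1_{[1,2]}}{m-1},\,q\Big).
\]
Then $R_0=1/(m-1)$, while $\psi_2(x)=x$ and $\hat\psi_2(x)=x+1/m$ for $x\le1$. By
Theorem \ref{T3},
$\liminf_{t\to+\infty}R_t\ge\|q-q(\cdot-1/m)\|_1=4/\pi$ for every $m$.
\end{remark}

\section{Examples}

The one-dimensional Born-Infeld system has two eigenvalues $\lambda<\mu$. The
augmented Born-Infeld system of Brenier \cite{Br04} has the further eigenvalue
$\nu=(\lambda+\mu)/2$. Both systems belong to the class considered here, with
\[
\frac1N=\frac{\mu-\lambda}{2a}
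\]
for a constant $a>0$. Moreover, $\mu$ depends only on the Riemann invariants of
speed $\lambda$, and $\lambda$ only on those of speed $\mu$ (see \cite{LPR09} and
\cite[Section 5]{PY12}). The functions $f_j$ of the fields $\lambda$, $\nu$, $\mu$
are therefore $(\mu-\bar\mu)/(2a)$, $0$ and $(\bar\lambda-\lambda)/(2a)$.

For data as in Theorem \ref{T3}, let $\lambda^0=\lambda(w^0)$, $\mu^0=\mu(w^0)$ and
\[
S^-(x)=\int_{-\infty}^x\frac{\lambda^0-\bar\lambda}{\mu^0-\lambda^0}\,\md y,\qquad
S^+(x)=\int_x^{+\infty}\frac{\mu^0-\bar\mu}{\mu^0-\lambda^0}\,\md y .
\]
Then \eqref{psi} reads
\[
\psi_\lambda(x)=x+S^-(x),\qquad \psi_\nu(x)=x+S^-(x)+S^+(x),\qquad
\psi_\mu(x)=x+S^+(x).
\]
These are the three maps obtained by a separate computation in
\cite[Section 5]{PY12}.

\begin{thebibliography}{99}

\bibitem{AFN17} S.~I. Agafonov, E.~V. Ferapontov and V.~S. Novikov, Quasilinear
systems with linearizable characteristic webs, arXiv:1606.02175.

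\bibitem{Bi01} S. Bianchini, Stability of $L^\infty$ solutions for hyperbolic
systems with coinciding shocks and rarefactions, \emph{SIAM J. Math. Anal.} 33
(2001), 959--981.

\bibitem{BDS83} C. Boldrighini, R.~L. Dobrushin and Yu.~M. Sukhov, One-dimensional
hard rod caricature of hydrodynamics, \emph{J. Stat. Phys.} 31 (1983), 577--616.

\bibitem{Br04} Y. Brenier, Hydrodynamic structure of the augmented Born-Infeld
equations, \emph{Arch. Ration. Mech. Anal.} 172 (2004), 65--91.

\bibitem{Br00} A. Bressan, \emph{Hyperbolic Systems of Conservation Laws: The
One-Dimensional Cauchy Problem}, Oxford University Press, 2000.

\bibitem{Fe91} E.~V. Ferapontov, Integration of weakly nonlinear hydrodynamic
systems in Riemann invariants, \emph{Phys. Lett. A} 158 (1991), 112--118.

\bibitem{FFGS22} P.~A. Ferrari, C. Franceschini, D.~G.~E. Grevino and H. Spohn,
Hard rod hydrodynamics and the L\'evy Chentsov field, arXiv:2211.11117.

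\bibitem{KY03} D.-X. Kong and T. Yang, Asymptotic behavior of global classical
solutions of quasilinear hyperbolic systems, \emph{Comm. Partial Differential
Equations} 28 (2003), 1203--1220.

\bibitem{LPR09} T.-T. Li, Y.-J. Peng and J. Ruiz, Entropy solutions for linearly
degenerate hyperbolic systems of rich type, \emph{J. Math. Pures Appl.} 91
(2009), 553--568.

\bibitem{LZ07} J. Liu and Y. Zhou, Asymptotic behaviour of global classical
solutions of diagonalizable quasilinear hyperbolic systems, \emph{Math. Methods
Appl. Sci.} 30 (2007), 479--500.

\bibitem{Liu77} T.-P. Liu, Linear and nonlinear large-time behavior of solutions
of general systems of hyperbolic conservation laws, \emph{Comm. Pure Appl. Math.}
30 (1977), 767--796.

\bibitem{Pe98} Y.-J. Peng, Explicit solutions for $2\times2$ linearly degenerate
systems, \emph{Appl. Math. Lett.} 11 (1998), 75--78.

\bibitem{PY11} Y.-J. Peng and Y.-F. Yang, Well-posedness and long-time behavior
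of Lipschitz solutions to generalized extremal surface equations, \emph{J. Math.
Phys.} 52 (2011), 053702.

\bibitem{PY12} Y.-J. Peng and Y.-F. Yang, Long-time behaviors and stability of
entropy solutions for linearly degenerate hyperbolic systems of rich type,
arXiv:1204.3676.

\bibitem{Ser00} D. Serre, \emph{Systems of Conservation Laws 2}, Cambridge
University Press, 2000.

\bibitem{Ts90} S.~P. Tsar\"ev, The geometry of Hamiltonian systems of hydrodynamic
type. The generalized hodograph method, \emph{Math. USSR-Izv.} 37 (1991),
397--419.

\end{thebibliography}

\end{document}
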